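\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\GRP}{\mathrm{GRP}}
\newcommand{\BGRP}{\mathrm{BGRP}}

\begin{document}

\title[Graphon representability via four-cycles]{Banach-valued graph limits:\\ Graphon representability via four-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Otsuka's theorem that the density limits of uniformly bounded \(X\)-decorated graph sequences are always represented by \(X\)-valued graphons if and only if the Banach space \(X\) is weakly sequentially complete and has the Radon--Nikod\'ym property. The main step is an orthogonality argument in \(L^2([0,1]^2)\) that uses only the four-cycle.

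The proof applies equally to sequences that are merely bounded in \(L^p\) for every finite \(p\). It therefore characterizes the unbounded graphon representation property for every Banach space, a problem left open by Otsuka. The known characterizations for spaces with separable dual, Banach lattices, and dual Banach spaces follow at once.
\end{abstract}

\maketitle

\section{Introduction}

A sequence of dense graphs converges when the homomorphism density of each fixed finite graph has a limit along it. By a theorem of Lov\'asz and Szegedy \cite{LS06}, all these limits are the densities of a single graphon, that is, of a symmetric measurable function \([0,1]^2\to[0,1]\). The same authors extended this theorem to graphs whose edges carry labels from a compact space \cite{LS10}. Kunszenti-Kov\'acs, Lov\'asz, and Szegedy \cite{KLS} then allowed unbounded labels in the dual \(B^*\) of a separable Banach space \(B\). In their theory the test graphs are decorated by \(B\), and the limit is a weak-* measurable \(B^*\)-valued graphon.

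Otsuka \cite{Ots} considered graphs decorated by an arbitrary Banach space \(X\) and tested against \(X^*\), and asked when the limit can be taken to be a Bochner measurable \(X\)-valued graphon. The space has the graphon representation property (\(\GRP\)) if this is possible for all convergent sequences that are bounded in \(L^p\) for every finite \(p\). It has the bounded graphon representation property (\(\BGRP\)) if it is possible, with a bounded limit, for all convergent sequences that are bounded in \(L^\infty\) (Definition~\ref{def:grp}).

Otsuka proved that the \(\BGRP\) is equivalent to weak sequential completeness together with the Radon--Nikod\'ym property \cite[Theorem~5.3]{Ots}. For the \(\GRP\), the two conditions were shown there to be necessary. They were shown to be sufficient for spaces with separable dual, Banach lattices, and dual spaces, and the general case was left open \cite[Remark~4.6]{Ots}. We prove all of these results, and settle the general case, by one argument.

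\begin{theorem}\label{thm:main}
For every Banach space \(X\), the following are equivalent.
\begin{enumerate}
\item \(X\) has the graphon representation property.
\item \(X\) has the bounded graphon representation property.
\item \(X\) is weakly sequentially complete and has the Radon--Nikod\'ym property.
\end{enumerate}
\end{theorem}

The main simplification is in the proof of sufficiency. As in \cite{Ots}, we embed a separable \(X\) in the dual of a separable space and take the weak-* limit \(U\) provided by \cite{KLS}. Otsuka then builds an algebra of bounded functions from two-labelled graphs, takes a Radon--Nikod\'ym derivative on the \(\sigma\)-algebra it generates, and proves by edge replacement and monotone class arguments that this derivative has the same densities as \(U\). We show instead that \(U\) itself takes values in \(X\). The functions \(r\in L^2([0,1]^2)\) with \(\int rU\in X\) form a closed subspace, and the four-cycle shows that its orthogonal complement is zero. This replaces the constructions in \cite[Sections~5.1--5.3]{Ots}, and it does not require \(U\) to be bounded.

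The proof of necessity also becomes shorter. We use Otsuka's dyadic graphs and star test graphs, but first make a rank-one change to the operator that is to be represented. After this change, one coordinate of the degree of a vertex records its position in \([0,1]\), and the representing density is a conditional expectation. The Lusin--Souslin theorem and the separable determination of the \(\GRP\), both needed in \cite{Ots}, are not used.

Several other ingredients are borrowed. Proposition~\ref{prop:wsc} is Otsuka's, and Lemma~\ref{lem:edge} and the final induction in Section~\ref{sec:sufficient} are the argument of \cite[Lemma~4.2]{Ots}. It is well known that a symmetric kernel with zero four-cycle density vanishes; see \cite{Jan}, and \cite[Lemma~3.7]{Ots}, where this fact serves a different purpose. The idea of recovering an edge from longer paths appears in the uniqueness theory of graphons \cite[Lemma~5.1]{BCL}, \cite[Section~4.3]{LS15}; see \cite{KK} for Banach-valued graphons. We assume no result of \cite{Ots}. Apart from textbook facts, our only input is the limit theorem of \cite{KLS}, on which \cite{Ots} also rests.

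Section~\ref{sec:frameworks} fixes the definitions. Sections~\ref{sec:necessary} and~\ref{sec:sufficient} prove the two directions of Theorem~\ref{thm:main}, and Section~\ref{sec:classes} deduces the results for the three special classes.

\section{Graphon frameworks}\label{sec:frameworks}

\subsection{Notation}

Banach spaces are real, cubes \([0,1]^k\) carry Lebesgue measure, and functions that agree a.e.\ are identified. We write \(\langle\cdot,\cdot\rangle\) for the pairing of a space with its dual, and \(L^p(\Omega;X)\) for the Bochner spaces.

A Banach space \(X\) is \emph{weakly sequentially complete} if each of its weakly Cauchy sequences converges weakly. It has the \emph{Radon--Nikod\'ym property} if, on every finite measure space, each absolutely continuous countably additive \(X\)-valued measure of bounded variation has a Bochner integrable density. Both properties pass to closed subspaces, and both hold in \(X\) as soon as they hold in all its closed separable subspaces. For the first property this follows from the Hahn--Banach theorem; for the second, see \cite[Theorem~III.3.2]{DU}.

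We also use the following criterion \cite[Theorem~III.1.5 and Corollary~V.3.8]{DU}. The space \(X\) has the Radon--Nikod\'ym property if and only if every bounded operator \(T:L^1([0,1])\to X\) is \emph{representable}, meaning that \(Tu=\int_0^1u(s)g(s)\,ds\) for some \(g\in L^\infty([0,1];X)\) and all \(u\).

\subsection{Weak-* graphons}

A \emph{\(B\)-decorated test graph} \(\mathbf F=(F,f)\) consists of a finite simple graph \(F\) and a map \(f:E(F)\to B\). Let \(B\) be a separable Banach space. A \emph{weak-* graphon} is an a.e.\ symmetric function \(U:[0,1]^2\to B^*\) such that \(\langle b,U\rangle\) is measurable for all \(b\in B\) and the \(L^p\)-norm \(\|U\|_p\) of \(\|U(\cdot,\cdot)\|\) is finite for all \(1\le p<\infty\). Its homomorphism densities are
\begin{equation}\label{eq:density}
t(\mathbf F,U)=\int_{[0,1]^{V(F)}}\prod_{ij\in E(F)}\langle f(ij),U(x_i,x_j)\rangle\,dx .
\end{equation}
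These integrals converge absolutely by H\"older's inequality. The next statement is contained in \cite[Theorem~3.7]{KLS}.

\begin{theorem}[Kunszenti-Kov\'acs--Lov\'asz--Szegedy]\label{thm:kls}
Let \(B\) be a separable Banach space, and let \((U_n)\) be \(B^*\)-valued weak-* graphons with \(c_p:=\sup_n\|U_n\|_p<\infty\) for all \(1\le p<\infty\). Suppose that \(t(\mathbf F,U_n)\) converges for every \(B\)-decorated test graph \(\mathbf F\). Then some \(B^*\)-valued weak-* graphon \(U\) satisfies \(t(\mathbf F,U_n)\to t(\mathbf F,U)\) for all such \(\mathbf F\), and \(\|U\|_p\le c_p\) for all \(1\le p<\infty\).
\end{theorem}

\subsection{Bochner graphons}

Let \(X\) be any Banach space. A \emph{Bochner graphon} is an a.e.\ symmetric function \(W\) that belongs to \(L^p([0,1]^2;X)\) for all \(1\le p<\infty\). Formula \eqref{eq:density} defines \(t(\mathbf F,W)\) for \(X^*\)-decorated test graphs \(\mathbf F\).

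An \emph{\(X\)-decorated target graph} \(\mathbf G\) is a finite complete graph, with a loop at every vertex, whose edges and loops are labelled by vectors of \(X\). If it has \(k\) vertices, split \([0,1]\) into \(k\) equal intervals \(I_u\), and let \(W_{\mathbf G}\) be equal on \(I_u\times I_v\) to the label of \(uv\). We put
\[
t(\mathbf F,\mathbf G):=t(\mathbf F,W_{\mathbf G}),\qquad
\|\mathbf G\|_p:=\|W_{\mathbf G}\|_p\quad(1\le p\le\infty).
\]
A sequence \((\mathbf G_n)\) is \emph{convergent} if \(t(\mathbf F,\mathbf G_n)\) converges for every \(X^*\)-decorated test graph \(\mathbf F\). A Bochner graphon \(W\) \emph{represents} the sequence if \(t(\mathbf F,\mathbf G_n)\to t(\mathbf F,W)\) for every such \(\mathbf F\).

\begin{definition}[\cite{Ots}]\label{def:grp}
The space \(X\) has the \(\GRP\) if every convergent sequence with \(\sup_n\|\mathbf G_n\|_p<\infty\) for all \(1\le p<\infty\) is represented by an \(X\)-valued Bochner graphon. It has the \(\BGRP\) if every convergent sequence with \(\sup_n\|\mathbf G_n\|_\infty<\infty\) is represented by an essentially bounded \(X\)-valued Bochner graphon.
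\end{definition}

\section{Necessary conditions for graphon representability}\label{sec:necessary}

In this section we show that each of (1) and (2) in Theorem~\ref{thm:main} implies (3). The graph sequences we use are bounded in \(L^\infty\), and we never need their limits to be bounded, so the two cases are treated together.

\subsection{Weak sequential completeness}

\begin{proposition}\label{prop:wsc}
A Banach space \(X\) with the \(\GRP\) or the \(\BGRP\) is weakly sequentially complete.
\end{proposition}

\begin{proof}
Let \((x_n)\) be weakly Cauchy, hence bounded, and let \(\mathbf G_n\) be a single loop labelled \(x_n\). The densities \(t(\mathbf F,\mathbf G_n)=\prod_{e\in E(F)}\langle f(e),x_n\rangle\) converge, so some Bochner graphon \(W\) represents \((\mathbf G_n)\). Testing with one edge decorated by \(\varphi\in X^*\) gives \(\langle\varphi,x_n\rangle\to\langle\varphi,\int W\rangle\). Thus \(x_n\to\int W\) weakly.
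\end{proof}

\subsection{The Radon--Nikod\'ym property}

\begin{proposition}\label{prop:rnp}
A Banach space \(X\) with the \(\GRP\) or the \(\BGRP\) has the Radon--Nikod\'ym property.
\end{proposition}

\begin{proof}
We may assume that \(X\ne\{0\}\). Let \(T:L^1([0,1])\to X\) be bounded, and put \(h_\varphi:=T^*\varphi\in L^\infty([0,1])\) for \(\varphi\in X^*\). Choose \(z\in X\) and \(\psi\in X^*\) with \(\langle\psi,z\rangle=1\). Adding to \(T\) the operator represented by \(s\mapsto(s-h_\psi(s))z\) does not affect whether \(T\) is representable. We may therefore assume that
\begin{equation}\label{eq:position}
h_\psi(s)=s\quad\text{for a.e. }s\in[0,1].
\end{equation}

Let \(M_n\) be equal to \(2^nT1_I\) on each dyadic interval \(I\) of length \(2^{-n}\), and set
\[
W_n(s,t):=M_n(s)+M_n(t)-T1 .
\]
Then \(W_n=W_{\mathbf G_n}\) for a target graph \(\mathbf G_n\) with \(2^n\) vertices. We have \(\|M_n\|_\infty\le\|T\|\), \(\|W_n\|_\infty\le3\|T\|\), and \(\int_0^1W_n(s,t)\,dt=M_n(s)\). The functions \(\langle\varphi,M_n\rangle\) are the dyadic averages of \(h_\varphi\), so they converge to \(h_\varphi\) boundedly and a.e. By dominated convergence in \eqref{eq:density}, the sequence \((\mathbf G_n)\) is convergent. Let \(W\) represent it, and put
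\[
D(s):=\int_0^1W(s,t)\,dt,\qquad\theta(s):=\langle\psi,D(s)\rangle .
\]

Consider the star with \(k\ge0\) edges decorated by \(\psi\) and one further edge decorated by \(\varphi\). Integrating out the leaves, we see that its density is \(\int\theta^k\langle\varphi,D\rangle\) in \(W\) and \(\int\langle\psi,M_n\rangle^k\langle\varphi,M_n\rangle\) in \(W_n\). Letting \(n\to\infty\) and using \eqref{eq:position}, we obtain
\begin{equation}\label{eq:star}
\int_0^1\theta(s)^k\langle\varphi,D(s)\rangle\,ds=\int_0^1s^kh_\varphi(s)\,ds
\qquad(k\ge0,\ \varphi\in X^*).
\end{equation}
The case \(\varphi=\psi\) says that \(\theta\) has the moments of the uniform distribution on \([0,1]\). The even moments force \(|\theta|\le1\) a.e., and the Weierstrass theorem then shows that \(\theta\) is uniformly distributed on \([0,1]\).

It follows that \(g\mapsto g\circ\theta\) is an isometry from \(L^1([0,1];X)\) onto the subspace of \(\sigma(\theta)\)-measurable elements; indeed, its range is closed and contains the \(\sigma(\theta)\)-measurable simple functions. Conditional expectations of Bochner integrable functions exist in every Banach space \cite[Section~V.1]{DU}, so we may write \(\mathbb E(D\mid\theta)=g\circ\theta\) with \(g\in L^1([0,1];X)\). By \eqref{eq:star},
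\[
\int_0^1s^k\langle\varphi,g(s)\rangle\,ds
=\int_0^1\theta^k\langle\varphi,g\circ\theta\rangle
=\int_0^1\theta^k\langle\varphi,D\rangle
=\int_0^1s^kh_\varphi(s)\,ds
\]
for all \(k\ge0\). Hence \(\langle\varphi,g\rangle=h_\varphi\) a.e.\ for each \(\varphi\), and so \(T1_A=\int_Ag\) for every measurable \(A\). In particular, the \(M_n\) are the dyadic averages of \(g\). They converge to \(g\) in \(L^1([0,1];X)\), so \(\|g\|_\infty\le\|T\|\). Since simple functions are dense in \(L^1([0,1])\), the function \(g\) represents \(T\).
\end{proof}

\section{Sufficient conditions for graphon representability}\label{sec:sufficient}

In this section we show that (3) in Theorem~\ref{thm:main} implies (1) and (2). We need two lemmas. The first is where weak sequential completeness enters, and the second concerns scalar kernels only.

\subsection{Graphs with one free edge}

Fix an \(X^*\)-decorated test graph \(\mathbf F=(F,f)\) and an edge \(e\) of \(F\). For \(\varphi\in X^*\), let \(\mathbf F_\varphi\) be the result of replacing the decoration of \(e\) by \(\varphi\).

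\begin{lemma}\label{lem:edge}
\leavevmode
\begin{enumerate}
\item For every \(X\)-valued Bochner graphon \(W\), there is \(b\in X\) such that \(t(\mathbf F_\varphi,W)=\langle\varphi,b\rangle\) for all \(\varphi\in X^*\).
\item If \(X\) is weakly sequentially complete and \((\mathbf G_n)\) is convergent, there is \(a\in X\) such that \(\lim_nt(\mathbf F_\varphi,\mathbf G_n)=\langle\varphi,a\rangle\) for all \(\varphi\in X^*\).
\end{enumerate}
\end{lemma}

\begin{proof}
Write \(e=kl\). For (1), take the Bochner integral
\[
b:=\int_{[0,1]^{V(F)}}W(x_k,x_l)\prod_{ij\in E(F)\setminus\{e\}}\langle f(ij),W(x_i,x_j)\rangle\,dx ,
\]
which exists by H\"older's inequality. For (2), let \(b_n\) be the vector that (1) associates with \(W_{\mathbf G_n}\). The sequence \((b_n)\) is weakly Cauchy because \((\mathbf G_n)\) is convergent. Let \(a\) be its weak limit.
\end{proof}

\subsection{A four-cycle lemma}

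Write \(L^2:=L^2([0,1]^2)\), with inner product \((\cdot\mid\cdot)\). For \(u,v\in L^2\), let
\[
(u*v)(s,t):=\int_0^1u(s,x)v(x,t)\,dx
\]
be the kernel of the product of the two integral operators. The Cauchy--Schwarz inequality gives \(\|u*v\|_2\le\|u\|_2\|v\|_2\), so the map \(u\mapsto u*u*u\) is continuous on \(L^2\). By Fubini's theorem,
\begin{equation}\label{eq:cycle}
(u*u*u\mid v)=\int_{[0,1]^4}u(x_1,x_2)u(x_2,x_3)u(x_3,x_4)v(x_1,x_4)\,dx .
\end{equation}

\begin{lemma}\label{lem:cycle}
Let \(V\subset L^2\) be a linear subspace consisting of symmetric kernels. If a closed subspace \(H\subset L^2\) contains \(V^\perp\) and contains \(u*u*u\) for every \(u\in V\), then \(H=L^2\).
\end{lemma}

\begin{proof}
Let \(v\perp H\). Then \(v\in V^{\perp\perp}=\overline V\), so \(v\) is symmetric, and \(v*v*v\in H\) by continuity. Hence, by \eqref{eq:cycle},
\[
0=(v*v*v\mid v)=\|v*v\|_2^2 .
\]
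The self-adjoint operator \(A\) with kernel \(v\) therefore satisfies \(A^2=0\). It follows that \(A=0\), and so \(v=0\).
\end{proof}

\subsection{Proof of the characterization}

The following theorem gives both the \(\GRP\) and the \(\BGRP\). Together with Propositions~\ref{prop:wsc} and~\ref{prop:rnp}, it proves Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:sufficient}
Let \(X\) be weakly sequentially complete and have the Radon--Nikod\'ym property. Let \((\mathbf G_n)\) be a convergent sequence of \(X\)-decorated target graphs with \(\sup_n\|\mathbf G_n\|_p<\infty\) for all \(1\le p<\infty\). Then \((\mathbf G_n)\) is represented by an \(X\)-valued Bochner graphon \(W\) such that
\begin{equation}\label{eq:norms}
\|W\|_p\le\sup_n\|\mathbf G_n\|_p\qquad(1\le p\le\infty).
\end{equation}
\end{theorem}

\begin{proof}
The labels of the graphs \(\mathbf G_n\) span a separable closed subspace \(X_0\), which inherits both properties of \(X\). Densities in \(X_0\)-valued graphons depend only on the restrictions of the test decorations to \(X_0\), and every functional on \(X_0\) is such a restriction. We may thus assume that \(X\) is separable.

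Take a dense sequence \((x_j)\) in \(X\) and functionals \(y_j\in X^*\) with \(\|y_j\|\le1\) and \(\langle y_j,x_j\rangle=\|x_j\|\). Let \(Y\) be the closed span of the \(y_j\). Then \(Y\) is separable and the evaluation map \(X\to Y^*\) is isometric, so we regard \(X\) as a closed subspace of \(Y^*\). Theorem~\ref{thm:kls}, applied with \(B=Y\) and \(U_n=W_{\mathbf G_n}\), gives a weak-* graphon \(U:[0,1]^2\to Y^*\) such that
\begin{equation}\label{eq:Ylimit}
t(\mathbf F,\mathbf G_n)\to t(\mathbf F,U)\quad\text{for every \(Y\)-decorated test graph }\mathbf F,
\end{equation}
and \(\|U\|_p\le\sup_n\|\mathbf G_n\|_p\) for finite \(p\). Put \(u_y:=\langle y,U\rangle\in L^2\) for \(y\in Y\).

\smallskip
\emph{Step 1: the integrals of \(U\) lie in \(X\).}
Define \(S:L^2\to Y^*\) by \(\langle y,Sr\rangle:=(r\mid u_y)\). Since \(\|S\|\le\|U\|_2\), the subspace \(H:=S^{-1}(X)\) is closed. We apply Lemma~\ref{lem:cycle} with \(V:=\{u_y:y\in Y\}\). Clearly \(V^\perp=\ker S\subset H\).

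Fix \(y\in Y\). Let \(\mathbf C_\varphi\) be the four-cycle with three edges decorated by \(y\) and the fourth by \(\varphi\), and let \(a\in X\) be the vector given by Lemma~\ref{lem:edge}(2) for this graph and its fourth edge. For every \(\varphi\in Y\), equations \eqref{eq:cycle} and \eqref{eq:Ylimit} give
\[
\langle\varphi,S(u_y*u_y*u_y)\rangle
=t(\mathbf C_\varphi,U)
=\lim_nt(\mathbf C_\varphi,\mathbf G_n)
=\langle\varphi,a\rangle .
\]
Thus \(S(u_y*u_y*u_y)=a\in X\), that is, \(u_y*u_y*u_y\in H\). Lemma~\ref{lem:cycle} now shows that \(H=L^2\).

\smallskip
\emph{Step 2: \(U\) is an \(X\)-valued Bochner graphon.}
By Step~1, the finitely additive set function \(\nu(A):=S1_A\), defined on all measurable \(A\subset[0,1]^2\), takes values in \(X\). Since \(\|\nu(A)\|\le\int_A\|U\|\), it is countably additive, absolutely continuous, and of bounded variation. Let \(W\in L^1([0,1]^2;X)\) be its Radon--Nikod\'ym derivative. For \(y\in Y\), we have \(\int_A\langle y,W\rangle=\int_Au_y\) for all \(A\), so \(\langle y,W\rangle=u_y\) a.e. As \(Y\) is separable, \(W=U\) a.e. Therefore \(W\) is a Bochner graphon, \eqref{eq:Ylimit} holds with \(W\) in place of \(U\), and \eqref{eq:norms} holds for finite \(p\). Letting \(p\to\infty\) gives \eqref{eq:norms} for \(p=\infty\).

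\smallskip
\emph{Step 3: \(W\) represents \((\mathbf G_n)\).}
We prove that \(t(\mathbf F,\mathbf G_n)\to t(\mathbf F,W)\) by induction on the number of edges of \(\mathbf F\) whose decoration lies outside \(Y\). If there are none, this is \eqref{eq:Ylimit}. Otherwise let \(e\) be such an edge, and let \(a,b\in X\) be the vectors of Lemma~\ref{lem:edge} for \(\mathbf F\) and \(e\). For \(y\in Y\), the induction hypothesis applies to \(\mathbf F_y\) and gives \(\langle y,a\rangle=\langle y,b\rangle\). Since \(Y\) separates the points of \(X\), we get \(a=b\). Hence
\[
\lim_nt(\mathbf F,\mathbf G_n)=\langle f(e),a\rangle=\langle f(e),b\rangle=t(\mathbf F,W).\qedhere
\]
\end{proof}

\section{Consequences for three classes}\label{sec:classes}

Theorem~\ref{thm:main} contains the characterization of dual Banach spaces with the \(\GRP\) \cite[Theorem~4.5]{Ots} as a special case. It also shows that the \(\GRP\) is separably determined \cite[Theorem~3.8]{Ots}, because both properties in condition (3) are. The two remaining characterizations, \cite[Theorems~4.1 and~4.4]{Ots}, reduce to classical facts.

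\begin{corollary}
\leavevmode
\begin{enumerate}
\item A Banach space with separable dual has the \(\GRP\) if and only if it is reflexive.
\item A Banach lattice has the \(\GRP\) if and only if it has the Radon--Nikod\'ym property.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Reflexive spaces are weakly sequentially complete and have the Radon--Nikod\'ym property \cite[Section~III.2]{DU}. Conversely, if \(X^*\) is separable, a diagonal argument extracts a weakly Cauchy subsequence from each bounded sequence in \(X\). If \(X\) has the \(\GRP\), this subsequence converges weakly, so \(X\) is reflexive by the Eberlein--\v Smulian theorem.

(2) A space with the Radon--Nikod\'ym property contains no isomorphic copy of \(c_0\), since \(c_0\) fails that property. A Banach lattice containing no such copy is weakly sequentially complete \cite[Theorem~4.60]{AB}. For Banach lattices, condition (3) of Theorem~\ref{thm:main} is therefore just the Radon--Nikod\'ym property.
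\end{proof}

\end{document}
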